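\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\QED}{\hfill $\Box$}
\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\pf}{\noindent{\bf Proof:} }

\title{Curves of Infinite Genus Ending on the Zeros of a Self-Dual Harmonic 2-form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taubes' regularity theorem for pseudoholomorphic curves which end on the zero
circles of a self-dual harmonic 2-form does not extend to general smooth
metrics. We show that every closed symplectic 4-manifold has a metric for which
the curve supplied by the Seiberg-Witten equations in the canonical class is
unique, embedded, and of infinite genus. Its singular set on the circles can be
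any infinite closed nowhere dense set. As a consequence, the genus of these
curves is unbounded even among generic metrics.
\end{abstract}

\section{Introduction}

We consider the behavior of pseudoholomorphic curves near the zeros of a
self-dual (SD) harmonic 2-form. Let $(M^4,g)$ be closed, connected and
oriented, and let $\omega$ be an SD harmonic form which vanishes transversally,
as is generically the case \cite{H2}. Its zero set $Z$ is a union of circles,
and on $M-Z$ the pair $(\omega,g)$ defines an almost complex structure $J$.
Honda \cite{H1} showed that, after a local modification of the pair, each circle
looks like the {\em flat model}
\begin{equation}\label{flat}
\omega=dt\wedge df+*_3df,\qquad f=\tfrac12(x^2+y^2)-z^2,
\end{equation}
with the product metric on $S^1\times D^3$, or like a twisted version of it.

By a {\em cycle} we mean a closed $J$-holomorphic subvariety $C\subset M-Z$,
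with positive integer multiplicities on its irreducible components, whose
{\em energy} $\int_C\omega$ is finite. It has a class in
$H_2(M,Z)\simeq H^2(M-Z)$. A point of $Z$ is {\em regular} for $C$ if, near that
point, $C$ is a finite (possibly empty) disjoint union of surfaces whose
closures are $C^1$-embedded half-disks with straight edge on $Z$. Otherwise the
point is {\em singular}. Write $\mathcal K$ for the canonical bundle of $J$. The
subject rests on the following two results.

\begin{thm}[Taubes {\cite[Theorem 2.2]{T3}}]\label{exist}
Suppose a spin$^c$ structure with determinant line $L$ has nonzero
Seiberg-Witten invariant (in the chamber of $\omega$, if $b_2^+=1$). Then there
is a cycle $C$ with $2[C]$ dual to $c_1(L\otimes\mathcal K)$ on $M-Z$. It has
intersection number one with each linking sphere of $Z$.
\end{thm}

\begin{thm}[Taubes {\cite[Theorem 1.8]{T2}}]\label{reg}
In the flat model, every cycle has only finitely many singular points on $Z$.
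\end{thm}

The first theorem allows any metric. The second does not, and Taubes left the
regularity of cycles for other metrics open \cite[\S1.c]{T2}, \cite[\S1]{T3}. The
question underlies his problem \cite{T3} of computing the Seiberg-Witten
invariants by counting cycles. Gerig \cite{G1,G2} obtained such a count modulo 2,
but he removes a neighborhood of $Z$ and attaches cylindrical ends, so his curves
are not those of the given metric.

We answer the regularity question in the negative. Moreover, the failure cannot
be avoided by choosing a better cycle.

\begin{thm}\label{main}
Let $\omega_0$ be an SD harmonic form on $M$ which vanishes transversally, or
nowhere. Let $K\subset S^1$ be nonempty, closed and nowhere dense. Then there
are a smooth metric $g$, an SD harmonic form $\omega$ cohomologous to
$\omega_0$, and a class $A\in H_2(M,Z)$ with the following properties.

\vskip.05in
(i) $\omega$ vanishes transversally, on the zeros of $\omega_0$ and on four new
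circles. Along the new circles, $(\omega,g)$ agrees with the flat model to
infinite order, up to constant factors.

(ii) There is exactly one cycle $C$ in the class $A$. It is embedded and has
multiplicity one.

(iii) The singular set of $C$ is a copy of $K$ in one of the new circles.

(iv) If $K$ is infinite, then $C$ is connected and has infinite genus.

(v) If $\omega_0$ is symplectic, then $C$ is the only cycle which satisfies
Theorem \ref{exist} for the canonical spin$^c$ structure of $\omega_0$.

\vskip.05in\noindent
The pair $(\omega,g)$ can be taken arbitrarily $C^\infty$-close to a fixed pair,
independent of $K$, which equals the flat model near the new circles.
\end{thm}

For instance, the singular set can be a Cantor set of positive length, and $M$
can be $\mathbf{CP}^2$, where the metric determines $\omega$ up to scale.
Uniqueness also gives information about open sets of metrics.

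\begin{cor}\label{generic}
Take $K$ infinite. For every $n$ there is a $C^\infty$-neighborhood of
$(\omega,g)$ such that, for each SD harmonic pair in it, every cycle in the
class $A$ has a component of genus at least $n$.
\end{cor}

Every metric near $g$ belongs to such a pair, and when $\omega_0$ is symplectic
these cycles exist by Theorem \ref{exist}. The neighborhoods also contain pairs
which are exactly flat near the new circles. So, in contrast with the adjunction
formula for closed curves, the class $A$ does not bound the genus, for generic
metrics or for those of Theorem \ref{reg}. A count of the cycles of a given
metric has to include curves of arbitrarily large genus.

\vskip.15in\noindent
{\bf Note:} There are two precedents in the theory of minimal surfaces. De
Lellis, De Philippis and Hirsch \cite{DDH} perturb an almost K\"ahler structure
on $\R^4$ so as to calibrate a surface of infinite topology with smooth
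boundary. Simon \cite{S} prescribes the singular set of a stable minimal
hypersurface by smoothing a cone, over the complement of a closed set, by an
amount which vanishes to infinite order on that set, and then correcting the
metric. We borrow these two ideas. Here, however, the boundary is dictated by
$\omega$, and $J$ degenerates along it. The cycles $S^1\times$(gradient line)
which we start from appear in \cite{HL,T3}.

\vskip.15in
The paper is organized as follows. Section 2 writes the Cauchy-Riemann equation
for graphs. In Section 3 we build an $S^1$-invariant cycle with three sheets
along one zero circle. In Section 4 we join one of these sheets to one or the
other of the remaining two, over each component of $S^1-K$. Section 5 proves
uniqueness by a variational inequality on each slice $t=\mbox{const}$, and
requires no regularity of a competing cycle along $Z$. The last section computes
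the singular set and the genus.

\section{Almost complex structures}

We begin with a substitute for Stokes' theorem.

\begin{lemma}\label{stokes}
Let $U\subset M$ be open and contain each zero circle that it meets. Let $C$ be
a cycle with compact closure in $U$, and let $\zeta$ be a closed 2-form on $U$
which vanishes at the points of $Z$. Then $\int_C\zeta$ depends only on the class
of $C$ in $H_2(U,Z\cap U;\R)$.
\end{lemma}

\pf Near $Z$ write $\zeta=d\lambda$ with $|\lambda|=O(\mbox{dist}(\cdot,Z)^2)$.
Let $\chi_\epsilon$ equal $1$ near $Z$ and cut off at distance $\epsilon$. The
forms $\zeta-d(\chi_\epsilon\lambda)$ vanish near $Z$ and represent a fixed
relative class. Since $|d(\chi_\epsilon\lambda)|=O(|\omega|)$ uniformly and the
energy is finite, $\int_Cd(\chi_\epsilon\lambda)\to0$. \QED

\vskip.15in
Now let $f$ be a harmonic Morse function on an oriented Riemannian 3-manifold
$Y$, and set
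$$\sigma=*_3df,\qquad \nu=|\nabla f|,\qquad W=\nabla f/\nu^2 .$$
On a level surface of $f$, $\sigma$ is $\nu$ times the area form. Let $j$ be the
corresponding complex structure and let $G=-\nu j$. For vectors tangent to a level,
\begin{equation}\label{pos}
\sigma(G\xi,\xi)=\nu^2|\xi|^2,\qquad |\sigma(\xi,\xi')|\le\nu|\xi||\xi'|.
\end{equation}

Let $k$ be a smooth function on $S^1\times Y$ which vanishes to infinite order
along $S^1\times\mbox{crit}(f)$ and has $Wk<1$. Let $V$ be the vector field
tangent to the levels with $\sigma(V,\cdot)=dk$ on each level. Define
$$\omega_k=dt\wedge d(f-k)+\sigma,\qquad
g_k=(1-Wk)\Big(dt^2+\frac{df^2}{\nu^2}\Big)+|\mbox{pr}(\cdot)-V\,dt|^2,$$
where pr projects to the level along $\partial_t$ and $W$. The metric $g_k$ is
smooth and agrees with the product metric to infinite order along the critical
circles. The vectors $\partial_t+V$ and $W$ are orthogonal to the levels for
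both $\omega_k$ and $g_k$, and $\omega_k(\partial_t+V,W)=1-Wk$. Hence $\omega_k$
is closed and SD for $g_k$, with
$$J(\partial_t+V)=\nu W,\qquad J=j\ \mbox{ on the levels}.$$
In particular the fibers of $(t,f)$ are $J$-holomorphic.

The tangent plane of a graph over the $(t,f)$-plane is spanned by
$\partial_t+u_t$ and $W+u_f$, with $u_t,u_f$ tangent to the level. These are the
partial derivatives of $u$, if $u$ denotes coordinates on the levels which are
constant along gradient lines. The graph is $J$-holomorphic if and only if
\begin{equation}\label{CR}
u_t=V+Gu_f,
\end{equation}
and in that case
\begin{equation}\label{dens}
\omega_k=(1-Wk+\nu^2|u_f|^2)\,dt\wedge df,\qquad
\sigma=\sigma(u_t,u_f)\,dt\wedge df
\end{equation}
on the graph.

In the flat model we use two such coordinate systems. In both,
$\sigma=du_1\wedge du_2$. The first is that of \cite{T2}: with
$x+iy=\rho e^{i\varphi}$,
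$$u=(\varphi,h),\qquad h=z\rho^2 .$$
The metric of a level is $\rho^2d\varphi^2+dh^2/(\nu\rho)^2$, and
\begin{equation}\label{Gphi}
G(\xi_\varphi,\xi_h)=(\xi_h/\rho^2,\,-\nu^2\rho^2\xi_\varphi).
\end{equation}
The second, used on $\{f\le0,\ z>0\}$, is
$$u=H=H_1+iH_2=\sqrt{2z}\,(x-iy)=\sqrt{2h}\,e^{-i\varphi}.$$
There, by homogeneity and up to bounded factors,
\begin{equation}\label{Hco}
\nu\approx z\approx|f|^{1/2}+|H|^{2/3},\quad
|\xi|^2\approx\frac{|dH(\xi)|^2}{\nu},\quad
|G|\lesssim\nu,\quad|\partial_HG|\lesssim\nu^{-1/2},
\end{equation}
where $G$ is regarded as a matrix in the coordinates $H$.

\section{A handle slide}

The starting point is a gradient flow at the instant of a handle slide.

\begin{prop}\label{model}
There are a metric on $Y=\R^3$ and a harmonic Morse function $f$, Euclidean and
linear outside a compact set, with the following properties.

(i) There are four critical points: $r,q$ of index 1 and $p_+,p_-$ of index 2,
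with $f_r:=f(r)<f(q)=0<f_p:=f(p_\pm)$. Near each of them the metric is flat and
$f$ is, up to sign and an additive constant, as in (\ref{flat}). Every level,
with its critical points removed, is connected and unbounded.

(ii) Exactly three gradient lines join critical points. One, $v$, runs from $r$
to $q$ and arrives along the positive $z$-axis. The others, $b_\pm$, run from $q$
to $p_\pm$ and leave along the $\pm x$-axis.

(iii) In the chart at $q$, the unstable manifold of $r$ is $\{x=0\}$ near $v$,
and the stable manifold of $p_\pm$ is $\{y=0\}$ near $b_\pm$.
\end{prop}

\pf Let $\Sigma$ be a plane with two handles. Draw circles $\alpha_\pm$,
$\beta_\pm$ on it so that $\alpha_+$ meets $\beta_+$ once, $\alpha_-$ meets
$\beta_-$ once, and there are no other intersections. This is a Heegaard diagram
of $\R^2\times[0,1]$. Band $\alpha_+$ to $\alpha_-$, away from the $\beta_\pm$,
to get a circle $\alpha$ which bounds a pair of pants with $\alpha_\pm$. Each
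$\beta_\pm$ meets $\alpha$ once. In the pair of pants choose an arc $\eta$, with
both ends on $\alpha$, which separates $\alpha_+$ from $\alpha_-$ and misses
$\beta_\pm$.

Give $\Sigma$ an area form. Near $\alpha$ we can write it as $d\varphi\wedge dh$
so that $\alpha=\{h=0\}$, $\beta_+=\{\varphi=0\}$, $\beta_-=\{\varphi=\pi\}$ and
$\eta=\{\varphi=\pm\pi/2,\ h\ge0\}$. Below this annulus attach the piece
$\{|f|\le\epsilon,|h|\le\epsilon\}$ of the flat model, with critical point $q$.
Below the rest of $\Sigma$ attach a product, on which $\sigma$ is the pullback of
the area form. On the new bottom surface, $\eta$ has closed up to a smooth
circle through the point on the positive $z$-axis. Repeat the operation along
this circle to create $r$. Repeat it above $\Sigma$, along $\beta_+$ and
$\beta_-$ and with $-f$, to create $p_\pm$.

The result has the required gradient lines and levels. It is a product, since
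pushing the closed-up $\eta$ off the $z$-axis gives a diagram which differs from
the original one by a handle slide. The top and bottom are planes whose area
forms agree at infinity and have equal relative area. For a suitable choice of
the form on $\Sigma$, Moser's theorem makes both of them Euclidean, so we can
extend by Euclidean half-spaces.

Finally, as in Calabi's construction \cite{Ca}, choose a positive function $\nu$
and complex structures $j$ on the levels which agree with the flat ones near the
critical points and at infinity. For the metric
$df^2/\nu^2+\sigma(\cdot,j\cdot)/\nu$ we have $*_3df=\sigma$, which is closed.
\QED

\vskip.15in
We graft this into $M$. A Darboux ball of $\omega_0$ contains a set
$U=S^1\times D^3$ on which $\omega_0=dt\wedge dx_1+dx_2\wedge dx_3$. Change the
metric so that it is the product metric on $U$ and $\omega_0$ is still SD. Shrink
the model of Proposition \ref{model} so that its non-Euclidean part lies in a
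ball $D_\epsilon\subset D^3$, keeping $f=x_1$ outside, and put
$dt\wedge df+\sigma$ on $U$. The cohomology class is unchanged, because
$H^2(U,\partial U)=0$. Let
$$T=S^1\times(v\cup b_+\cup b_-),\qquad A=[T].$$
Then $T$ is a cycle of energy $O(\epsilon)$. It has the same linking numbers as a
union of cylinders pairing $r,q$ with $p_+,p_-$, namely one with each new circle.

\begin{lemma}\label{confine}
Let $\epsilon$ be small. For every $k$ as in Section 2 which is supported in
$S^1\times D_\epsilon$, every cycle of $(\omega_k,g_k)$ in the real class of $A$
has compact closure in $U$, and $\sigma$ integrates to zero over it.
\end{lemma}

\pf By Lemma \ref{stokes} the energy is $O(\epsilon)$, and no component lies in a
fixed closed tubular neighborhood of $\omega_0^{-1}(0)$. A component which leaves
$S^1\times\frac12D^3$ therefore passes through a region where the geometry does
not depend on $\epsilon$ or $k$. By monotonicity its energy has a fixed positive
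lower bound, which is impossible for small $\epsilon$. Since $H_2(U)=0$, the
class of the cycle in $H_2(U,Z\cap U;\R)$ is determined by its linking numbers,
so it is that of $T$. As $\sigma|_T=0$, Lemma \ref{stokes} gives the last claim.
\QED

\vskip.15in
Fix such an $\epsilon$. Multiplying the metric and the form by constants, which
does not change $J$, we assume that the chart at $q$ is a ball of radius 10 in
the flat model. From now on $x,y,z,\varphi,h,H$ refer to this chart.

Call a pair of paths $(\gamma,\gamma')$ in $Y$ {\em admissible} if both are
parametrized by $f$, are continuous, and are $C^1$ away from the critical levels,
and if $\gamma$ runs from $r$ to one of $p_\pm$ while $\gamma'$ runs from $q$ to
the other. Write the velocity of each as $W+u_f$. The {\em action} is
$$\A=\sum_{\gamma,\gamma'}\int\nu^2|u_f|^2\,df,$$
and $\A_+$ is the part of it with $f>0$.

\begin{lemma}\label{paths}
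The admissible pairs with $\A=0$ are $(v\cup b_\pm,b_\mp)$, and any pair with
small action is uniformly close to one of these. For such a pair:

(i) $|x(\gamma(-1))|^2$ is at most a constant times the action of $\gamma$ over
$f\le-1$. For either path, $|y|^2$ at $f=1$ is at most a constant times the
action of that path over $f\ge1$.

(ii) For $0\le f\le1$ both paths have $|y|\lesssim\A_+^{1/2}$, and the path which
ends at $p_-$ has $x\lesssim\A_+^{1/2}$.
\end{lemma}

\pf For the metric $\nu^2g$, which induces the usual topology, the speed of a
path is at most $1+\nu|u_f|$. So paths of bounded action are equicontinuous, and
a limit of paths whose action tends to zero is a broken gradient line. The first
sentence now follows from Proposition \ref{model}(ii).

In the time $d\vartheta=df/\nu^2$ a path solves $\dot\gamma=\nabla f+\xi$, and its
action is $\int|\xi|^2d\vartheta$. Near $p_\pm$ the expanding coordinate $z'$
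obeys $\dot z'=2z'+O(|\xi|)$ and tends to zero. Integrating backwards bounds
$|z'|$ by the square root of the action. Gronwall's inequality carries this bound
on the distance to the stable manifold back to $f=1$, where we apply Proposition
\ref{model}(iii). The argument at $r$ is the same with time reversed. For (ii),
integrate $\dot y=y+\xi_y$ and $\dot x=x+\xi_x$ backwards from $f=1$, noting that
$x<0$ there on the path which ends at $p_-$. \QED

\section{Opening the necks}

Regard $K$ as a subset of the $t$-circle. Call the components of $S^1-K$
{\em gaps}, and give each gap a sign. Over a gap of sign $\pm$ we shall detach
$v\cup b_\pm$ from $q$. We describe the construction and the estimates over a
positive gap. For a negative gap, rotate the chart by $\pi$ about the $z$-axis.

Let $d$ be a regularized distance to $K$, so that $d\approx\mbox{dist}(\cdot,K)$
and $|d^{(n)}|\le C_nd^{1-n}$. For a large constant $\mu_0$, define on the gaps
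$$\mu=\mu_0+\frac1d,\qquad\delta=e^{-\mu},\qquad a=e^{-\mu^2},\qquad
w=(a^4+f^2)^{1/4}.$$
Then $|\mu^{(n)}|\le C_n\mu^{n+1}$. The neck will have size $a$, and the
modification will take place within distance $O(\delta)$ of $q$.

From here on, the constants in $\lesssim$ and $\approx$ are independent of $t$ and
$\mu_0$. We write $P\preceq P'$ if $P\lesssim\mu^CP'$ for some $C$, and $o(1)$ for
a quantity which tends to zero uniformly as $\mu_0\to\infty$. Note that
$$\mu^C\delta=o(1),\qquad \mu^Ca^{c}\delta^{-C}=o(1)\quad\mbox{for all }c,C>0.$$
Fix a smooth function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on
$[2,\infty)$.

\begin{prop}\label{neck}
For large $\mu_0$ there are a smooth graph $p^0(t,f)$ over
$(\mbox{gap})\times(f_r,f_p)$, with coordinates $u^0$, and a function $k$, with
the following properties.

(i) The graph follows $v\cup b_+$ for $|f|\ge2\delta^2$. For $|f|\le2\delta^2$ it
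has $\nu\approx w$, with $z\approx w$ if $f\le0$ and $x\approx w$ if $f\ge0$. At
$f=0$, $h^0=(1+o(1))a^3$.

(ii) For $i=0,1$ and $-2\delta^2\le f\le0$,
$$|\partial_t^iH^0|\preceq a^{3/2},\qquad
|\partial_t^iH^0_f|\preceq\frac{a^{3/2}}{\delta w}.$$
For $i=0,1$ and $0\le f\le2\delta^2$,
$$|\partial_t^i\varphi^0|\preceq\frac{a^3}{w^2},\qquad
|\partial_t^i\varphi^0_f|\preceq\frac{a^3}{w^4},\qquad
|\partial_t^ih^0|\preceq a^3,\qquad
|\partial_t^ih^0_f|\preceq\frac{a^3}{\delta^2}.$$

(iii) The function $k$ is supported where $|f|\le2\delta^2$ and
$|p-p^0(t,f(p))|\le2cw$. Here $c$ is a small constant, chosen so that the
comparisons in (i) hold throughout this region. For all $m,N$ we have
$|\nabla^mk|\lesssim aw^N$, and $|\nabla^mk|\lesssim a^2w^N$ where $f\ge0$.

(iv) The graph solves (\ref{CR}).
\end{prop}

\pf {\em Step 1: a solution to all orders.} Put $s=\log\rho$, so that
$df\wedge dh=\nu^2\rho^2\,ds\wedge dz$. By (\ref{Gphi}), equation (\ref{CR}) with
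$V=0$ says that the two forms
$$dt\wedge d\varphi-ds\wedge dz,\qquad dt\wedge dh+\rho^2df\wedge d\varphi$$
vanish on the surface. Let $z_0=a^3e^{-2s}$ and $\kappa=\partial_t\log a^3$, and
look for a surface
$$z=z_0e^{\lambda(t,s)},\qquad\varphi=z_0\Phi(t,s).$$
The two forms restrict to $z_0F_1\,dt\wedge ds$ and $\rho^2zF_2\,dt\wedge ds$,
where
\begin{align*}
F_1&=\Phi_s-2\Phi+e^\lambda(\kappa+\lambda_t),\\
F_2&=\lambda_s-2z_0^2e^\lambda(\kappa+\lambda_t)(\Phi_s-2\Phi)
-\big(\rho^2e^{-\lambda}+2z_0^2e^\lambda(2-\lambda_s)\big)(\Phi_t+\kappa\Phi).
\end{align*}

We work where $w_0:=\rho+z_0\le10\delta$. For each $t$ this is an $s$-interval of
length $\lesssim\mu^2$ around $s_0=\log a$. We have $w_0\approx\rho$ for $s\ge s_0$
and $w_0\approx z_0$ for $s\le s_0$. Let $\Sy^n$ consist of the functions all of
whose $(t,s)$-derivatives, including the zeroth, are $\preceq w_0^n$. For $n\ge2$
the operators
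$$F\mapsto\int_{s_0}^sF\,ds',\qquad F\mapsto\int_{s_0}^se^{2(s-s')}F\,ds'$$
preserve $\Sy^n$. Indeed, for $s'$ between $s_0$ and $s$, both $w_0(s')^n$ and
$e^{2(s-s')}w_0(s')^n$ are $\lesssim w_0(s)^n$. The length of the interval and the
derivatives of $s_0$ only cost powers of $\mu$.

Start with $\lambda=0$ and $\Phi=\kappa/2$, for which $F_1=0$ and $F_2\in\Sy^2$.
Suppose $F_1=0$ and $F_2\in\Sy^n$. Add $\lambda_n=-\int_{s_0}^sF_2\,ds'\in\Sy^n$
to $\lambda$. This changes $F_1$ by an element of $\Sy^n$, which the second
operator removes with a correction $\Phi_n\in\Sy^n$. Every term of $F_2$ except
the first has a factor $\rho^2$ or $z_0^2$, so the new $F_2$ lies in $\Sy^{n+2}$.

We sum the corrections as in Borel's lemma. Multiply $(\lambda_n,\Phi_n)$ by
$1-\chi(\mu/\mu_n)$. Since $w_0\le10e^{-\mu}$, we can choose $\mu_n\to\infty$,
independently of $\mu_0$, so that the derivatives of the product up to order $n$
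are at most $w_0^{n-1}$. The discarded part is supported in $\mu\le2\mu_n$, where
$w_0$ is bounded below, so it lies in every $\Sy^N$. The sums satisfy
$$\lambda,\ \Phi-\kappa/2\in\Sy^2,\qquad F_1,F_2\in\Sy^N\ \mbox{ for all }N.$$

\vskip.1in\noindent
{\em Step 2: cutting off.} On this surface
$f_s=\rho^2+2z^2(2-\lambda_s)\approx w_0^2$. So it contains a graph over
$|f|\le2\delta^2$, on which $w_0\approx w\approx\nu$. Since $f_t/f_s$ and
$w_0^2/f_s$ lie in $\Sy^0$, the operators $\partial_t|_f$ and $w_0^2\partial_f$
preserve each $\Sy^n$. Now
$$h=a^3e^\lambda,\qquad\varphi=z_0\Phi,\qquad H=\sqrt2\,a^{3/2}e^{\lambda/2-i\varphi},$$
and $z_0\approx a^3/w^2$ for $f\ge0$. This gives (ii), even without the factors
$\delta^{-1}$ and $\delta^{-2}$. Define $u^0$ by multiplying $H$ by
$\chi(-f/\delta^2)$ for $f\le0$, and $(\varphi,h)$ by $\chi(f/\delta^2)$ for
$f\ge0$. Then (i) and (ii) hold.

Let $E^0=u^0_t-Gu^0_f$. For $|f|\le\delta^2$, in the orthonormal frame
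$e_1=\rho^{-1}\partial_\varphi$, $e_2=\nu\rho\,\partial_h$, whose Cartesian
components lie in $\Sy^0$, we have
$$E^0=\frac{\rho}{f_s}\,(-zF_2\,e_1+\nu z_0F_1\,e_2).$$
The factor $\rho z_0$ is $\approx a^{3/2}w^{1/2}$ for $f\le0$ and
$\approx a^3/w$ for $f\ge0$. For $\delta^2\le|f|\le2\delta^2$, each derivative of
$u^0$, and hence of $E^0$, is at most a power of $\delta^{-1}$ times $a^{3/2}$ if
$f<0$, or times $a^3$ if $f>0$. So in all cases the $(t,f)$-derivatives of $E^0$
are $\lesssim aw^N$ for every $N$, and $\lesssim a^2w^N$ for $f\ge0$.

\vskip.1in\noindent
{\em Step 3: absorbing the error.} With $p^0,E^0,w$ evaluated at $(t,f(p))$, set
$$\psi(t,p)=\chi\Big(\frac{|p-p^0|^2}{c^2w^2}\Big),\qquad
k(t,p)=\psi\cdot\sigma_{p^0}(E^0,\,p-p^0).$$
Then $V=E^0$ at $p^0$, which is (iv). Each derivative of the other factors costs
at most powers of $\mu$ and $w^{-1}$, so (iii) follows from Step 2. \QED

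\vskip.15in
Define $k$ in this way over every gap, and let $k=0$ over $K$. Since $\mu\to\infty$
at $K$, (iii) shows that $k$ is smooth, that it vanishes to infinite order along
$Z$, and that $k\to0$ in $C^\infty$ as $\mu_0\to\infty$. We take
$$(\omega,g)=(\omega_k,g_k).$$

Let $C$ be the surface whose slice is $v\cup b_+\cup b_-$ over $K$, and is the
graph $p^0$ together with $b_\mp$ over a gap of sign $\pm$. Near a point $(t,p)$
with $t\in K$ and $p\ne q$, the surface $C$ coincides with $T$ and $k$ vanishes,
because $\delta\to0$ at $K$. Over a gap, $b_\mp$ misses both the graph and the
support of $k$. So $C$ is a properly embedded $J$-holomorphic surface in $M-Z$.
By (ii), $\nu|u^0_f|$ is bounded, so the energy is finite by (\ref{dens}). The
linking numbers of $C$ are those of $T$. Thus $C$ is a cycle in the class $A$.

\section{Uniqueness}

\begin{thm}\label{unique}
For large $\mu_0$, $C$ is the only cycle of $(\omega,g)$ in the real class of $A$.
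\end{thm}

Let $C'$ be such a cycle. By Lemma \ref{confine} it lies in $S^1\times Y$ and has
compact closure.

\begin{lemma}\label{slices}
For almost every $t$, the slice of $C'$ is an admissible pair of finite action.
\end{lemma}

\pf The fibers of $(t,f)$ are $J$-holomorphic, connected and unbounded, so none
of them is a component of $C'$. Hence $(t,f)$ is an orientation-preserving
branched covering, locally, on the normalization of $C'$. It is proper away from
the critical values of $f$. Its degree there is an intersection number, so it is
the same as for $T$: one for $f_r<f<0$, two for $0<f<f_p$, and zero otherwise.

For all but countably many $t$, the slice therefore consists of one path
$\gamma_0$ over $(f_r,0)$, two paths $\gamma_1,\gamma_2$ over $(0,f_p)$, and
isolated points in the critical levels. By (\ref{dens}) the action is finite for
almost every $t$. The paths then have finite length for $\nu^2g$, so they have
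endpoints. The linking numbers give
$$\partial(\gamma_0+\gamma_1+\gamma_2)=p_++p_--q-r.$$
Reading this on each critical level, $\gamma_0$ starts at $r$, the other two
paths start at $\gamma_0(0)$ and at $q$, and they end at $p_+$ and $p_-$. \QED

\vskip.15in
We now add to $\sigma$ a term which integrates to zero, so that $C$ becomes a
minimizer on every slice. Write $\Delta u=u-u^0$ for the difference of
coordinates on a level. Over a gap define
$$Q=\left\{\begin{array}{ll}
\chi(4|H|^2)\,\sigma(\Delta H,H^0_f)&\mbox{for }-2\delta^2\le f<0,\ z>0,\\[2pt]
\psi\cdot(\Delta\varphi\,h^0_f-\Delta h\,\varphi^0_f)&\mbox{for }0<f\le2\delta^2,
\end{array}\right.$$
and let $Q=0$ elsewhere. For each fixed $f\ne0$, $Q$ is a smooth function of $t$
and of the point on the level. Let $\nabla Q$ be its gradient along the level. For
$f>0$ we have $|\Delta\varphi|\lesssim1$, $|\Delta h|\lesssim w^3$ and
$|\partial_t\psi|\preceq1$ on the support of $\psi$. Hence Proposition \ref{neck}
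gives
\begin{align}
|\partial_tQ|+|\nabla Q|&\preceq\frac{a^{3/2}}{\delta w}&&(f<0),\label{Qm}\\
|\nabla Q|\preceq\frac{a^3}{\delta w^2},\qquad
|\partial_tQ|&\preceq a^3\Big(\frac{|\Delta\varphi|}{\delta^2}+\frac1w\Big)&&(f>0).
\label{Qp}
\end{align}
In particular these quantities are bounded.

Along an admissible pair in the slice $t$, {\em define} $u_t=V+Gu_f$, and put
$$\LL=\sum_{\gamma,\gamma'}\int\big[\sigma(u_t,u_f)-\partial_tQ-dQ(u_t)\big]\,df .$$
For a slice of $C'$, this $u_t$ is the true $t$-derivative, by (\ref{CR}). So
$\partial_tQ+dQ(u_t)$ is the derivative of $Q$ along the closed curves
$C'\cap\{f=\mbox{const}\}$. It is integrable over $C'$ by (\ref{dens}), and its
integral is zero by Fubini's theorem. With Lemma \ref{confine},
\begin{equation}\label{zero}
\int_{S^1}\LL\,dt=\int_{C'}\sigma=0 .
\end{equation}
The same is true of $C$. Let $\LL^0$ be the value of $\LL$ on the slice of $C$.
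As $Q$ vanishes on $C$, we have $\LL^0=\int\sigma(u^0_t,u^0_f)\,df$ over a gap, and
$\LL^0=0$ over $K$. In view of (\ref{zero}), Theorem \ref{unique} follows from the
next statement.

\begin{prop}\label{min}
Let $\mu_0$ be large. For every $t$, an admissible pair of finite action with
$\LL\le\LL^0$ is the slice of $C$.
\end{prop}

\pf For $t\in K$ we have $\LL=\A$, and Lemma \ref{paths} applies. So let $t$ lie
in a positive gap. We write $\LL_\pm$ and $\LL^0_\pm$ for the parts of the
integrals over $\pm f>0$. All estimates are uniform in the pair.

We use two formulas. First, by (\ref{pos}), the integrand of $\LL$ differs from
$\nu^2|u_f|^2$ by at most
\begin{equation}\label{crude}
(|V|+|\nabla Q|)(\nu|u_f|+|V|)+|\partial_tQ|.
\end{equation}
Second, where the cutoff in $Q$ equals one, $Q=\sigma(\Delta u,u^0_f)$ in the
relevant coordinates. Put $S=\sigma(u^0_t,\Delta u)$. Expanding,
$$\sigma(u_t,u_f)-\partial_tQ-dQ(u_t)-\sigma(u^0_t,u^0_f)
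=\sigma(\Delta u_t,\Delta u_f)+\frac{dS}{df}.$$
Moreover $\Delta u_t=G(u)\Delta u_f+R$, where
$$R=(G(u)-G(u^0))u^0_f+V(u)-V(u^0).$$
So (\ref{pos}) gives, with norms taken at the point $u$,
\begin{equation}\label{rel}
\sigma(u_t,u_f)-\partial_tQ-dQ(u_t)-\sigma(u^0_t,u^0_f)
\ \ge\ \tfrac12\nu^2|\Delta u_f|^2-\tfrac12|R|^2+\frac{dS}{df}.
\end{equation}
Let $S_-$ and $S_+$ be the values of $S$ at $f=0$ along $\gamma$, computed in the
coordinates $H$ and $(\varphi,h)$ respectively.

\vskip.1in\noindent
{\em Step 1: the action is small.} We have $|V|\lesssim a$. By (\ref{Qm}) and
(\ref{Qp}), $\int|\nabla Q|^2df\preceq a^3\delta^{-2}$ and
$\int|\partial_tQ|\,df\preceq a^{3/2}$. So (\ref{crude}) gives
$\LL\ge\frac12\A-o(1)$. Since $\LL^0\preceq a^3$, we get $\A=o(1)$, and Lemma
\ref{paths} applies. In particular $\gamma$ has $z>0$ and $|H|<\frac12$ for
$-1\le f<0$.

\vskip.1in\noindent
{\em Step 2: the region $f<0$.} Using the coordinates $H$ along $\gamma$, set
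$$E_-=\int_{f_r}^{-1}\nu^2|u_f|^2df+\int_{-1}^0\nu^2|\Delta u_f|^2df,\qquad
D=\sup_{-1\le f\le0}|\Delta H|.$$
By (\ref{Hco}), $\nu^2|\Delta u_f|^2\gtrsim|f|^{1/2}|\Delta H_f|^2$. Hence
$\Delta H$ varies by $O(E_-^{1/2})$ over $[-1,0]$. Lemma \ref{paths}(i) controls
$\Delta H_1(-1)$, so
\begin{equation}\label{D}
|\Delta H_1|\lesssim E_-^{1/2},\qquad D\lesssim E_-^{1/2}+|\Delta H_2(0)|.
\end{equation}

Next, $|G(H)-G(H^0)|\lesssim w^{-1/2}|\Delta H|$. If $|\Delta H|$ is less than a
small multiple of $w^{3/2}$, this follows from the bound on $\partial_HG$ in
(\ref{Hco}). Otherwise it follows from
$|G(H)|+|G(H^0)|\lesssim w+|\Delta H|^{2/3}$. In the coordinates $H$, $V$ has
Lipschitz constant $\lesssim a$. Since $\nu\gtrsim|f|^{1/2}$,
$$\int_{-1}^0|R|^2df\preceq D^2\int_{-1}^0
\Big(\frac{a^3}{\delta^2w^3}+a^2\Big)\frac{df}{|f|^{1/2}}
\lesssim\frac a{\delta^2}D^2 .$$
Integrating (\ref{rel}), and noting that $S=0$ at $f=-1$, we obtain
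\begin{equation}\label{minus}
\LL_--\LL^0_-\ge\tfrac12E_--o(1)D^2+S_- .
\end{equation}

\vskip.1in\noindent
{\em Step 3: the pair is close to the slice of $C$ at the scale of the neck.} At
$f=0$ we have $|H^0|\approx a^{3/2}$ and $|\varphi^0|+|\varphi^0_t|\preceq a$, so
$|H^0_2|+|\partial_tH^0_2|\preceq a^{5/2}$. Also $|H_2|=\sqrt{2z}\,|y|$ and
$z\approx|H|^{2/3}$ there. By Lemma \ref{paths}(ii),
$$|\Delta H_2(0)|\lesssim(a^{3/2}+D)^{1/3}\A_+^{1/2}+\mu^Ca^{5/2}.$$
With (\ref{D}) this gives $D^2\lesssim E_-+\A_++o(a^3)$. Using
$a(a^{3/2}+D)^{1/3}\le a^{3/2}+D$, it also gives
$$|S_-|\preceq a^{3/2}|\Delta H_2(0)|+a^{5/2}D,\qquad\mbox{so that}\qquad
|S_-|\le o(1)(a^3+D^2+\A_+).$$

For $f>0$ we use (\ref{crude}). Here
$\int(|V|^2+|\nabla Q|^2)\,df\preceq a^4\delta^{-2}$, which is $o(a^3)$. On the
support of $Q$, Lemma \ref{paths}(ii) gives
$|\Delta\varphi|\preceq(\A_+^{1/2}+a^2)/w$ along either path. So by (\ref{Qp}),
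$$\int|\partial_tQ|\,df\preceq\frac{a^3}\delta(\A_+^{1/2}+a^2)+a^3\delta,$$
and this integral is at most $o(1)(\A_++a^3)$. Finally
$|\LL^0_+|\preceq a^4\delta^{-2}$. Adding these estimates to (\ref{minus}),
$$0\ge\LL-\LL^0\ge\tfrac12E_-+\A_+-o(1)(E_-+\A_++a^3).$$
We conclude that
\begin{equation}\label{close}
E_-+\A_++D^2=o(a^3).
\end{equation}

It follows that $\Delta\varphi=o(1)$ and $\Delta h=o(a^3)$ at $\gamma(0)$. As long
as $\gamma$ stays within $cw$ of $p^0$, for $0\le f\le1$, we have
$\Delta\varphi=o(1)$ by Lemma \ref{paths}(ii), and
$$|h(\gamma(f))-h(\gamma(0))|\lesssim\int_0^fw\,\nu|u_f|\,df
\lesssim w^2\A_+^{1/2}=o(w^3).$$
The variation of $h^0$ is $\preceq a^3\delta^{-2}w^2$, hence also $o(w^3)$. So
$|\gamma-p^0|=o(w)$, and by continuity this holds for all $0\le f\le1$. Thus
$\gamma$ ends at $p_+$, and the cutoff $\psi$ equals one along it.

Therefore $\gamma'$ ends at $p_-$. By Lemma \ref{paths}(ii) it has $x\le o(a)$ for
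$0\le f\le1$, so it misses the supports of $k$ and $Q$. Its contribution to
$\LL$ is its action $\A(\gamma')$.

\vskip.1in\noindent
{\em Step 4: the pair is the slice of $C$.} Using the coordinates $(\varphi,h)$
along $\gamma$, set
$$E_+=\int_0^1\nu^2|\Delta u_f|^2df+\int_1^{f_p}\nu^2|u_f|^2df,\qquad E=E_-+E_+ .$$
For $0\le f\le1$ we have
$\nu^2|\Delta u_f|^2\approx w^4(\Delta\varphi_f)^2+w^{-2}(\Delta h_f)^2$. Integrate
$\Delta\varphi_f$ down from $f=1$, using Lemma \ref{paths}(i), and integrate
$\Delta h_f$ up from $f=0$. This gives
$$|\Delta\varphi|\lesssim E_+^{1/2}/w,\qquad
|\Delta h|\lesssim a^{3/2}D+w^2E_+^{1/2}.$$
Since $H_2=-H_1\tan\varphi$, we have
$|\Delta H_2(0)|\lesssim|\Delta H_1(0)|+a^{3/2}|\Delta\varphi(0)|$. So (\ref{D})
gives $D\lesssim E^{1/2}$, and then
$$\frac{|\gamma-p^0|}w\lesssim|\Delta\varphi|+\frac{|\Delta h|}{w^3}
\lesssim a^{-3/2}E^{1/2}.$$
The coefficients in (\ref{Gphi}) change between $p^0$ and $\gamma$ by a relative
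amount $O(|\gamma-p^0|/w)$. Also $w|u^0_f|\preceq a^3/(\delta w^2)$. With
Proposition \ref{neck}(iii), we get
$$|R|\preceq\Big(\frac{a^3}{\delta w^2}+a^2\Big)a^{-3/2}E^{1/2},\qquad
\int_0^1|R|^2df\preceq\frac a{\delta^2}E .$$
Integrating (\ref{rel}) and adding (\ref{minus}),
\begin{equation}\label{last}
0\ge\LL-\LL^0\ge\big(\tfrac12-o(1)\big)E+\A(\gamma')+S_--S_+ .
\end{equation}

The two boundary terms agree to first order. Indeed, substituting
$H=|H|e^{-i\varphi}$ and $h=\frac12|H|^2$ at $f=0$ gives
$$S_--S_+=-\partial_t|H^0|\,\big(|H|\sin\Delta\varphi-|H^0|\Delta\varphi\big)
-\tfrac12\varphi^0_t\,|\Delta H|^2 .$$
Since $|H^0||\Delta\varphi(0)|\lesssim D$, the expression in parentheses is
$O(D|\Delta\varphi(0)|)$. Hence
$$|S_--S_+|\preceq a^{3/2}D\,|\Delta\varphi(0)|+aD^2\lesssim a^{1/2}E .$$
Now (\ref{last}) forces $E=0$ and $\A(\gamma')=0$. Thus $\Delta u=0$ for $|f|\le1$,
the rest of $\gamma$ follows the gradient, and $\gamma'=b_-$. \QED

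\section{The singular set and the genus}

\noindent{\bf Proof: (Theorem \ref{main})} Statement (i) and the final assertion
follow from the construction, the fixed pair being the one with $k=0$. Statement
(ii) is Theorem \ref{unique}.

(iii) Near $S^1\times\{r,p_+,p_-\}$, and near $(t,q)$ with $t$ in a gap, $C$ is a
single flat half-disk. It stays away from the old zero circles. Suppose that
$(t,q)$ is regular for some $t\in K$. Since gaps accumulate at $t$, there can be
only one half-disk there. But the slice of $C$ at $t$ contains segments leaving
$q$ in the directions $+x$, $-x$ and $+z$. These do not lie in a $C^1$ surface
containing the zero circle. So the singular set is $K\times\{q\}$.

(iv) An infinite closed nowhere dense set has infinitely many gaps. Choose a
monotone sequence of gaps $I_1,I_2,\dots$, give them alternating signs, and give
the other gaps any signs. As both signs occur, $C$ is connected.

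Take points $t_1,\dots,t_4$ in four consecutive gaps of the sequence, with signs
$+,-,+,-$. Form a loop $\ell\subset C$ from the paths $p^0(t_1,\cdot)$ and
$p^0(t_3,\cdot)$ over $-\frac12\le f\le1$, joined by arcs in the $t$-direction on
$S^1\times v$ and $S^1\times b_+$. Form a loop $\ell'$ from $p^0(t_2,\cdot)$ and
$p^0(t_4,\cdot)$ over $-1\le f\le1$, joined on $S^1\times v$ and $S^1\times b_-$.
The loops cross exactly once, on $S^1\times v$ at $t=t_2$, $f=-\frac12$. Successive
groups of four gaps give disjoint pairs of such loops. Hence the genus is
infinite.

(v) The canonical spin$^c$ structure of $\omega_0$ has invariant $\pm1$ in the
chamber of $\omega_0$ \cite{T1}, which is also the chamber of $\omega$. Let $C'$ be
a cycle as in Theorem \ref{exist}. The bundle $L\otimes\mathcal K$ is trivial
outside $S^1\times D_\epsilon$, so $2[C']$ comes from $H_2(U,Z)$. A class in that
group is determined by its linking numbers, so $2[C']=2A$. By Theorem
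\ref{unique}, $C'=C$. \QED

\vskip.15in
\noindent{\bf Proof: (Corollary \ref{generic})} The zero set of a nearby pair is
isotopic to $Z$ by a small isotopy, which identifies the relative classes.
Suppose that $(\omega_i,g_i)\to(\omega,g)$, and that $C_i$ is a cycle in the class
$A$ all of whose components have genus less than $n$. The energies are bounded,
by Lemma \ref{stokes}. So a subsequence converges on $M-Z$ to a closed
$J$-holomorphic integral current of finite energy, and such a current is a cycle
(see \cite{RT}, or \cite[\S2f]{T3}). Intersection numbers with closed surfaces in
$M-Z$ are preserved in the limit. So the limit is $C$, with multiplicity one, by
Theorem \ref{unique}.

Each $C_i$ is calibrated for a metric conformal to $g_i$, so the area measures
converge as well. By Allard's theorem \cite{Al}, $C_i$ is eventually a smooth
graph over any given compact subsurface of $C$. Taking a connected subsurface of
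genus $n$ gives a contradiction. \QED

\vskip.2in\noindent
{\bf Remark:} Cutting $k$ off near $Z$ changes it by an amount which tends to zero
in $C^\infty$. This gives the exactly flat pairs mentioned after Corollary
\ref{generic}. The infinite genus in Theorem \ref{main} uses a metric which is
smooth but not real analytic. We do not know whether every cycle has finite genus
when the metric is real analytic or generic. By Corollary \ref{generic}, any such
bound must depend on more than the class and the $C^m$-geometry of the pair, for
every fixed $m$.

\end{document}
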